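\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.85cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Balancing acts for lacunary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that every lacunary sequence has a dilate which integrates
  all real analytic periodic functions with an error of $N^{o(1)}$ in
  the sum of the first $N$ terms, and a dilate for which any given
  finite collection of Weyl sums is bounded by a power of $\log N$.
  The typical order is $\sqrt{N\log\log N}$. No arithmetic condition is
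  imposed on the sequence, and the good dilates form a set of Hausdorff
  dimension one.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A sequence $(a_n)$ of positive real numbers is \emph{lacunary} if
$a_{n+1}\ge qa_n$ for some $q>1$ and all $n$. For almost every $x$ the
dilated sequence $(a_nx)$ is uniformly distributed modulo $1$. The
quality of its distribution is measured by the errors
\begin{equation}
  \label{eq:error}
  \sum_{n\le N}f(a_nx)-N\int_0^1f(y)\,dy,
\end{equation}
where $f$ runs through a class of functions of period $1$. For typical
$x$ these errors resemble sums of independent random variables. For
lacunary sequences of integers, Erd\H{o}s and G\'al \cite{EG} proved
that the Weyl sums have maximal order $\sqrt{N\log\log N}$ almost
everywhere. Philipp \cite{Ph} proved the same for the discrepancy,
which is the largest absolute value of \eqref{eq:error} as $f$ runs
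through the characteristic functions of intervals.

The question of how small the errors can be made by a good choice of
$x$ was raised by Korobov \cite{Ko} for the powers of an integer. In
that case Levin \cite{Le99} found an $x$ with discrepancy
$O((\log N)^2)$. His construction depends on the fact that
multiplication by the base shifts the digits of $x$. For the powers of
a real number he had earlier obtained $O(N^{1/2}(\log N)^{3/2})$, see
\cite{Le75}. Aistleitner, Becher, Scheerer and Slaman \cite{ABSS}
reached $O(N^{1/2})$ in all integer bases at once, and they identified
the square root as a barrier for probabilistic constructions.

For an arbitrary lacunary sequence it has long been known how to steer
a single sum. By a theorem of Paley and Weiss \cite{We}, a lacunary
power series whose coefficients tend to zero, and are not absolutely
summable, converges to any prescribed value at some point of the unit
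circle. Steering several sums at once is a different matter. If the
binary digits of $x$ are chosen one at a time, then each digit adds
$u$ or $-u$ to the vector of sums, where $u$ depends on the digits
already chosen. As in Spencer's balancing games \cite{Sp}, if $u$ is
always a unit vector orthogonal to the current sum, then every choice
of digits leads to growth of order $\sqrt N$. The dependence on the
earlier digits is real. If $a_{n+1}=2a_n+m_n$, with $m_n$ much smaller
than $a_n$, then the first two Weyl sums move together, at an angle
which is determined by $m_nx$ modulo $1$. This angle may have been
fixed at any earlier stage.

Our main result shows that the square root barrier can nevertheless be
removed entirely for analytic test functions, whatever the sequence.

\begin{thm}
  \label{thm:main}
  Let $(a_n)$ be a lacunary sequence with ratio $q$, and let $I$ be a
  non-empty open interval.
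  \begin{enumerate}[(i)]
  \item For each positive integer $H$ there are a constant $C=C(q,H)$
    and a set $G\subseteq I$ of Hausdorff dimension $1$ such that, for
    $x\in G$ and $1\le h\le H$,
    \begin{equation}
      \label{eq:weyl}
      \sum_{n\le N}e^{2\pi iha_nx}=O\big((\log N)^C\big).
    \end{equation}
  \item There are a constant $C=C(q)$ and a set $G\subseteq I$ of
    Hausdorff dimension $1$ such that, for $x\in G$ and every real
    analytic function $f$ of period $1$,
    \begin{equation}
      \label{eq:analytic}
      \sum_{n\le N}f(a_nx)=N\int_0^1f(y)\,dy
      +O\big(\exp(C(\log\log N)^3)\big).
    \end{equation}
  \end{enumerate}
  Moreover, for each $b>3$ there is a set $G\subseteq I$ of Hausdorff
  dimension $1$ on which \eqref{eq:error} is $O(N^\epsilon)$, for every
  $\epsilon>0$ and every continuous $f$ of period $1$ whose Fourier
  coefficients satisfy $\hat f(h)=O(\exp(-(\log|h|)^b))$.
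\end{thm}

The implied constants may depend on $x$, $f$ and $\epsilon$. The last
statement covers all Gevrey classes. Thus for these classes of test
functions the exponent of $N$ in Korobov's problem is $0$ for every
lacunary sequence. We fall short of proving the same for the
discrepancy itself, and we return to this point at the end of the
paper.

The method also applies to finite unions of lacunary sequences and to
vector valued coefficients. This gives a result in the direction of
the Paley--Weiss theorem for several series at once.

\begin{cor}
  \label{cor:series}
  For positive integers $M$ and $d$ there is a constant $C$ with the
  following property. If $(a_n)$ is positive and non-decreasing with
  $a_{n+M}\ge2a_n$ for all $n$, and if $v_n\in\C^d$ satisfies
  $|v_n|=O((\log n)^{-C})$, then $\sum v_ne^{2\pi ia_nx}$ converges on a
  set which has Hausdorff dimension $1$ in every open interval.
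\end{cor}

The proof has three ingredients. We construct a measure by giving the
digits of $x$ small biases, and a fixed point argument reduces the
choice of biases to a linear problem. When the vectors $u$ are known in
advance, this linear problem is solved by the feedback rule behind the
self-balancing walk of Alweiss, Liu and Sawhney \cite{ALS}. Finally,
each $u$ is made of pieces which are revealed in only a few
instalments, and we remove the need for advance knowledge by an
induction on the number of instalments. The two results which come out
of this are stated in Section \ref{sec:tools} and proved in Section
\ref{sec:proofs}.

We write $e(y)=\exp(2\pi iy)$, we use $|\cdot|$ for the Euclidean
norm, and $A\ll B$ means $A=O(B)$.

\section{Convex bodies and balancing}
\label{sec:tools}

Both of the above results follow from an estimate for trigonometric
polynomials on dyadic ranges.

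\begin{thm}
  \label{thm:key}
  Let $(a_n)$ be positive and non-decreasing with $a_{n+M}\ge2a_n$ for
  all $n$, and let $I$ be a non-empty open interval. For each large
  power $N$ of $2$ let $H=H_N$ be an integer with $2\le H\le N^{1/10}$,
  and for $N<n\le2N$ let
  \[
    f_n(y)=\sum_{0<|h|\le H}v_{n,h}e(hy),\qquad |v_{n,h}|\le1,
  \]
  be a trigonometric polynomial with values in $\R^{2H}$. There is a
  constant $C=C(M)$ such that the set of $x\in I$ satisfying
  \[
    \max_{N<n\le2N}\Big|\sum_{N<m\le n}f_m(a_mx)\Big|
    \le(H\log N)^{C(\log H)^2}
  \]
  for all sufficiently large powers $N$ of $2$ has Hausdorff dimension
  $1$.
\end{thm}

The linear problem behind Theorem \ref{thm:key} is best described in
the language of convexity. By a \emph{body} we mean a compact convex
set $K=-K$ in $\R^d$ which either has non-empty interior or equals
$\{0\}$. Its support function is $h_K(\phi)=\max_{z\in K}\phi\cdot z$,
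and its gauge is $|z|_K=\inf\{\lambda\ge0:z\in\lambda K\}$. We use two
standard facts.
\begin{enumerate}[(a)]
\item\label{it:auerbach} A body with interior has an \emph{Auerbach
    basis}. This is a basis $e_1,\dots,e_d\in K$ whose dual basis
  $\phi_1,\dots,\phi_d$ satisfies $h_K(\phi_l)=1$. Consequently
  \[
    \max_l|\phi_l\cdot z|\le|z|_K\le\sum_l|\phi_l\cdot z|.
  \]
\item\label{it:average} If $K$ is a random body on a finite
  probability space, then the expectations of the random vectors
  $z\in K$ form a body with support function $\E h_K$. This is the
  additivity of support functions under Minkowski addition.
\end{enumerate}

Consider a finite probability space with a filtration
$\F_0\subseteq\dots\subseteq\F_T$, where $T=2^J$. Write $\E_t$ for
conditional expectation on $\F_t$, and fix an integer $P\ge J+2$. A
\emph{system} with constant $\Lambda\ge1$ consists of the following
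data. There is a finite set of indices $i$, each with a fixed time
$\tau(i)\in\{0,\dots,T-1\}$. For $0\le s\le\tau(i)$ there is an
$\F_s$-measurable random norm $\rho_{i,s}$ on $\R^d$, and
\begin{equation}
  \label{eq:system}
  \rho_{i,s'}\le\Lambda\rho_{i,s},\qquad
  \rho_{i,s}\le\Lambda\,\E_s\rho_{i,s'}\qquad(s\le s'\le\tau(i)).
\end{equation}
Finally, for each $t$ there is a fixed norm $\Psi_t$ on $\R^{\I_t}$,
where $\I_t=\{i:\tau(i)=t\}$. It is required to be \emph{monotone},
that is, a non-decreasing function of the absolute values of the
coordinates.

A system determines $\F_t$-measurable bodies $K_t$ through
\[
  h_{K_t}(\phi)=\Psi_t\big((\rho_{i,t}(\phi))_{i\in\I_t}\big),
\]
with $K_t=\{0\}$ when $\I_t$ is empty. The system has \emph{radius} at
most $R$ if every $K_t$ lies in the Euclidean ball of radius $R$. It
has \emph{depth} at most $r$ if, for each $i$, there are at most $r$
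values of $s$ for which the random norms $\rho_{i,s-1}$ and
$\rho_{i,s}$ are not identical. One should think of $\rho_{i,s}$ as a
forecast of $\rho_{i,\tau(i)}$ made at time $s$, so that the depth
bounds the number of times the forecast is revised.

A \emph{noise} is a sequence $w=(w_t)_{0\le t<T}$ of random vectors
such that $w_t$ is $\F_{t+1}$-measurable and $\E_tw_t=0$. A
\emph{control} is a sequence $c=(c_t)$ such that $c_t$ is
$\F_t$-measurable. Both are required to vanish where $K_t=\{0\}$. For
any sequence $z=(z_t)$ put
\[
  [z]=\Big\|\max_t|z_t|_{K_t}\Big\|_P,\qquad
  S(z)=\Big\|\max_{n\le T}\Big|\sum_{t<n}z_t\Big|\Big\|_P,
\]
where $\|\cdot\|_P$ is the $L^P$ norm. We call $[z]$ the \emph{size}
of $z$. Our main tool says that in a system of small depth, a noise can
be cancelled by a much smaller control.

\begin{thm}
  \label{thm:balance}
  There is an absolute constant $C_0$ such that the following holds
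  with $Q=(2d\Lambda P)^{C_0}$. In a system of depth at most $r$ and
  radius at most $R$, for every noise $w$ and every $0<\eta\le1$ there
  is a control $c$ with
  \[
    [c]\le\eta[w]\qquad\text{and}\qquad
    S(w+c)\le(Q^{r+1}/\eta)^{r+1}R\,[w].
  \]
\end{thm}

\section{Proofs}
\label{sec:proofs}

We begin with Theorem \ref{thm:balance}, for which we need two lemmas.
The first treats bodies which are known in advance. Its feedback rule
and the telescoping in its proof are adapted from \cite{ALS}. We use
Burkholder's inequality \cite{Bu}, which states that martingale
differences $D_t$ with values in a Hilbert space satisfy
$\|\sum D_t\|_P\le(P-1)\|(\sum|D_t|^2)^{1/2}\|_P$ for $P\ge2$.

\begin{lem}
  \label{lem:known}
  Suppose we are given disjoint time intervals $A=[\mu,\mu')$ and, for
  each of them, $\F_\mu$-measurable bodies $K_t\subseteq L_A$
  $(t\in A)$, where $L_A$ has interior. Let $K_t=\{0\}$ at all other
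  times. For every noise $w$ and every $0<\eta\le1$ there is a control
  $c$ with $[c]\le\eta[w]$ such that the sums
  $Z_{A,n}=\sum_{\mu\le t<n}(w_t+c_t)$, where $\mu<n\le\mu'$, satisfy
  \[
    \E_\mu Z_{A,n}=0\qquad\text{and}\qquad
    \Big\|\max_{A,n}|Z_{A,n}|_{L_A}\Big\|_P\le4d^4P^2\eta^{-1}[w].
  \]
\end{lem}

\begin{proof}
  Fix $A$ and drop it from the notation. By (\ref{it:auerbach}), after
  an $\F_\mu$-measurable linear change of coordinates we may assume
  that $L$ lies in the unit ball and that $|z|_L\le d|z|$. Let $U_t$ be
  the matrix whose columns are an Auerbach basis of $K_t$, with $U_t=0$
  if $K_t=\{0\}$. Then $\|U_t\|^2\le d$, and $w_t=U_tg_t$ with
  $|g_t|\le\sqrt d\,|w_t|_{K_t}$. Put
  \[
    \gamma=\Big(\frac{\eta}{2d^2P}\Big)^2,\qquad Z_\mu=0,\qquad
    c_t=-\gamma U_tU_t^*Z_t,\qquad V_t=1-\gamma U_tU_t^*.
  \]
  For fixed $n$ we then have $Z_n=\sum_{\mu\le t<n}B_tw_t$, where
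  $B_t=V_{n-1}\cdots V_{t+1}$ is $\F_\mu$-measurable. In particular
  $\E_\mu Z_n=0$.

  Since $0\le V_t\le1$ we have $V_t^2\le1-\gamma U_tU_t^*$. As
  $B_{t-1}=B_tV_t$, it follows that
  \[
    \gamma\|B_tU_t\|_{HS}^2\le\|B_t\|_{HS}^2-\|B_{t-1}\|_{HS}^2
  \]
  in the Hilbert--Schmidt norm. Hence
  $\sum_t\|B_tU_t\|_{HS}^2\le d/\gamma$, and Burkholder's inequality
  gives $\|Z_n\|_P\le dP\gamma^{-1/2}[w]$. There are at most $T\le2^P$
  pairs $(A,n)$, so taking the maximum over them costs a factor of at
  most $2$. Both estimates now follow, since $|Z_n|_L\le d|Z_n|$ and
  $|c_t|_{K_t}\le\gamma d|Z_t|$.
\end{proof}

The second lemma deals with controls which can be carried out only on
average.

\begin{lem}
  \label{lem:feedback}
  Suppose that for every noise $w$ there is a control $c$ with
  $[c]\le\eta[w]$ and $S(w+c)\le B[w]$. Suppose also that to each
  control $c$ is attached a sequence $y(c)$ such that $y(c)-c$ is a
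  noise of size at most $[c]/(2\eta)$. Then for every noise $w$ there
  are controls $c^0,c^1,\dots$ with
  \[
    [c^n]\le2^{-n}\eta[w]\qquad\text{and}\qquad
    S\Big(w+\sum_{n\ge0}y(c^n)\Big)\le2B[w].
  \]
\end{lem}

\begin{proof}
  Let $w^0=w$, let $c^n$ be a control for $w^n$ as in the hypothesis,
  and let $w^{n+1}=y(c^n)-c^n$. Then $[w^n]\le2^{-n}[w]$ and
  $w+\sum_ny(c^n)=\sum_n(w^n+c^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balance}]
  We use induction on $r$, and write
  $B_r(\eta)=(Q^{r+1}/\eta)^{r+1}$. Define the \emph{type} of an index
  $i$ to be the largest $j\in\{0,\dots,J\}$ such that $\rho_{i,s}$ does
  not depend on $s$ in the range
  $2^j\lfloor\tau(i)/2^j\rfloor\le s\le\tau(i)$.

  The indices of type $j$, with the restrictions of the norms $\Psi_t$,
  form a system. Its bodies $K_t^j$ satisfy
  $K_t^j\subseteq K_t\subseteq\sum_jK_t^j$. Split each vector of an
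  Auerbach basis of $K_t$ according to the last inclusion, and extend
  linearly. This writes $w$ as a sum of at most $P$ noises, one for
  each type, each of size at most $d[w]$ in its own system. It is
  therefore enough to treat a system in which all indices have the same
  type $j$, with $\eta_1=\eta/(dP)$ in place of $\eta$, and to multiply
  the resulting bound by $dP$.

  If $j=J$ then all the bodies are $\F_0$-measurable. Lemma
  \ref{lem:known}, with a single interval and with $L_A$ the ball of
  radius $R$, gives $S(w+c)\le4d^4P^2\eta_1^{-1}R[w]$. This is
  sufficient, and it is the only case which occurs when $r=0$.

  Suppose then that $j<J$. For an integer $b\ge0$ put
  \[
    \sigma=2^{j+1}b,\qquad\mu=\sigma+2^j,\qquad A_b=[\mu,\mu+2^j).
  \]
  By the maximality of $j$, every $\tau(i)$ lies in one of the
  intervals $A_b$. Moreover $\rho_{i,\tau(i)}=\rho_{i,\mu}$, and
  $\rho_{i,s}$ changes at least once between $s=\sigma$ and $s=\mu$.
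  Intervals $A_b$ containing no $\tau(i)$ play no part in what follows.

  Let $m=\lceil8d^5P^2/\eta_1\rceil$ and define the $\F_\mu$-measurable
  body
  \[
    L_b=\Big\{\sum_{t\in A_b}\lambda_tz_t:\ z_t\in K_t,\
    0\le\lambda_t\le1,\ \sum_t\lambda_t\le m\Big\}.
  \]
  Its support function is the sum of the $m$ largest of the numbers
  $h_{K_t}(\phi)$, $t\in A_b$, or of all of them if there are fewer than
  $m$. Thus $h_{L_b}=\Psi_b'((\rho_{i,\mu})_i)$, where $i$ runs through
  the indices with $\tau(i)\in A_b$, and the monotone norm $\Psi_b'$ is
  the sum of the $m$ largest of the $\Psi_t$.

  We now form a new system on the filtration $(\F_{2^{j+1}b})_b$. An
  index with $\tau(i)\in A_b$ receives the time $b$ and the norms
  $\rho_{i,2^{j+1}s}$, $0\le s\le b$, and we use the monotone norms
  $\Psi_b'$. The new system has constant $\Lambda$ and depth at most
  $r-1$. Its bodies $K_b'$ have support functions
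  $\Psi_b'((\rho_{i,\sigma})_i)$. By \eqref{eq:system}, monotonicity
  and Jensen's inequality,
  \begin{equation}
    \label{eq:compare}
    L_b\subseteq\Lambda K_b',\qquad
    h_{K_b'}\le\Lambda\,\E_\sigma h_{L_b}.
  \end{equation}
  In particular its radius is at most $\Lambda mR$.

  We first reduce the noise within each $A_b$. Call $t\in A_b$
  \emph{large} if $K_t\not\subseteq(d/m)L_b$. This is an
  $\F_\mu$-measurable property. Let $\phi_1,\dots,\phi_d$ be dual to an
  Auerbach basis of $L_b$. A large $t$ has $h_{K_t}(\phi_l)>1/m$ for
  some $l$. Since $h_{L_b}(\phi_l)=1$, this happens for fewer than $m$
  values of $t$ for each $l$. There are therefore fewer than $dm$ large
  times, and the sum of their bodies lies in $dL_b$.

  Leave the noise at the large times alone, and apply Lemma
  \ref{lem:known} to the rest, with the bodies $(d/m)L_b$ and the
  parameter $\eta_1/2$. We obtain a control $c^*$ of size at most
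  $\eta_1[w]/2$. By the choice of $m$,
  \begin{equation}
    \label{eq:inblock}
    \Big\|\max_{b,n}\Big|\sum_{t\in A_b,\,t<n}(w_t+c_t^*)\Big|_{L_b}
    \Big\|_P\le(d+1)[w].
  \end{equation}
  The totals $w_b'=\sum_{t\in A_b}(w_t+c_t^*)$ form a noise in the new
  system, of size at most $2d\Lambda[w]$.

  Next we cancel these totals. Let $c'$ be any control in the new
  system. By \eqref{eq:compare} and (\ref{it:average}), applied on each
  atom of $\F_\sigma$, there are $\F_\mu$-measurable vectors $y_b(c')$
  with
  \[
    \E_\sigma y_b(c')=c_b',\qquad
    |y_b(c')|_{L_b}\le\Lambda|c_b'|_{K_b'}.
  \]
  Then $y(c')-c'$ is a noise in the new system, of size at most
  $2\Lambda^2[c']$. Apply the induction hypothesis with
  $\eta'=\eta_1/(8d\Lambda^2)$, and then Lemma \ref{lem:feedback}.
  Summing the series in that lemma, we obtain $\F_\mu$-measurable
  vectors $y_b$ such that
  \begin{equation}
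    \label{eq:between}
    \Big\|\max_b|y_b|_{L_b}\Big\|_P\le4d\Lambda^2\eta'[w]
    =\frac{\eta_1}2[w],\qquad
    S(w'+y)\le4d\Lambda^2mB_{r-1}(\eta')R[w].
  \end{equation}
  By the definition of $L_b$ we may write $y_b=\sum_{t\in A_b}c_t^{**}$,
  where $c_t^{**}$ is $\F_\mu$-measurable and
  $|c_t^{**}|_{K_t}\le\lambda_t|y_b|_{L_b}$, with $0\le\lambda_t\le1$
  and $\sum_t\lambda_t\le m$. Thus $c=c^*+c^{**}$ is a control of size
  at most $\eta_1[w]$.

  A partial sum of $w+c$ consists of complete intervals $A_b$, which
  are covered by \eqref{eq:between}, and at most one incomplete
  interval. On the latter we use \eqref{eq:inblock} and the bound on
  $\sum\lambda_t$. Since $L_b$ has radius at most $mR$, we get
  \[
    S(w+c)\le\big(4d\Lambda^2B_{r-1}(\eta')+d+2\big)mR[w].
  \]
  If $C_0$ is large enough then $\eta'\ge\eta/Q$, and $dP$ times the
  coefficient of $R[w]$ is at most
  $(Q/\eta)B_{r-1}(\eta/Q)\le B_r(\eta)$. This completes the induction.
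\end{proof}

We turn to Theorem \ref{thm:key}. Its proof starts by replacing the
lacunary sum with a dyadic martingale, which is a standard device in
the metric theory (see e.g.\ \cite{PS}). We will also need Kakutani's
fixed point theorem \cite{Ka}.

\begin{thm}
  \label{thm:kakutani}
  Let $\mathcal B$ be a non-empty compact convex subset of a Euclidean
  space. Suppose that $\Gamma$ assigns to each point of $\mathcal B$ a
  non-empty convex subset of $\mathcal B$, and that $\Gamma$ has closed
  graph. Then $b\in\Gamma(b)$ for some $b\in\mathcal B$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:key}]
  Throughout, $N$ is a sufficiently large power of $2$, and implied
  constants depend only on $M$.

  \smallskip
  \emph{Digits.} Choose $x_0$ and $\theta_0>0$ with
  $[x_0-2\theta_0,x_0+2\theta_0]\subseteq I$. We fix
  $\theta\in[\theta_0,2\theta_0]$ such that, for all large $N$,
  \begin{equation}
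    \label{eq:generic}
    \dist\big(2^{1-p}\theta(ha_n-h'a_{n'}),\,\Z\setminus\{0\}\big)
    \ge N^{-5}
  \end{equation}
  whenever $N<n,n'\le2N$, $|h|,|h'|\le H$ and
  $N^{-3}\le2^p/a_n\le N^3$. There are at most $N^3$ such conditions,
  and each fails on a proportion $O(N^{-5})$ of the interval. So almost
  every $\theta$ will do, by the Borel--Cantelli lemma.

  For digits $\varepsilon_p=\pm1$ put
  \[
    x_p=x_0+\theta\sum_{0\le p'<p}\varepsilon_{p'}2^{-p'-1},\qquad
    x=\lim_{p\to\infty}x_p\in I.
  \]
  Let $\psi(y)=\sin(2\pi y)/(2\pi y)$ and
  $\kappa(y)=i\sin^2(\pi y)/(\pi y)$. The identity
  $e(\pm y/2)\psi(y/2)=\psi(y)\pm\kappa(y)$ gives, for $\omega\neq0$
  and $\ell\ge0$,
  \begin{equation}
    \label{eq:martingale}
    e(\omega x)=\psi(\omega\theta2^{-\ell})e(\omega x_\ell)
    +\sum_{p\ge\ell}\varepsilon_p\kappa(\omega\theta2^{-p})e(\omega x_p).
  \end{equation}
  Let $\ell_n=\lceil\log_2(\theta a_n)\rceil$, so that no value is
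  taken by more than $M$ of the $\ell_n$. Let
  $D=\lceil2\log_2N\rceil$, and for $\ell_N\le p<\ell_{2N}$ define
  \[
    u(p)=\sum_{\substack{N<n\le2N\\|\ell_n-p|\le D}}\ \sum_{0<|h|\le H}
    \kappa(ha_n\theta2^{-p})v_{n,h}e(ha_nx_p)\in\R^{2H}.
  \]
  We have $|\kappa(ha_n\theta2^{-p})|\ll H2^{-|\ell_n-p|}$ and
  $|\psi(ha_n\theta2^{-\ell_N})|\ll2^{\ell_N-\ell_n}$. Using
  \eqref{eq:martingale} with $\ell=\ell_N$ and summing geometric
  series, we find that
  \begin{equation}
    \label{eq:reduction}
    \sum_{N<m\le n}f_m(a_mx)
    =\sum_{\ell_N\le p<\ell_n}\varepsilon_pu(p)+O(H^2)
    \qquad(N<n\le2N).
  \end{equation}

  Fix the digits before $\ell_N$. Let $p(0)<\dots<p(T_0-1)$ be those
  $p\in[\ell_N,\ell_{2N})$ for which the sum defining $u(p)$ is
  non-empty, so that $T_0\ll N\log N$. Write $u_k=u(p(k))$ and
  $X_k=x_{p(k)}$. Collecting equal frequencies, we have
  \[
    u_k=\sum_{\omega\in\Omega_k}v_\omega e(\omega X_k),\qquad
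    \#\Omega_k\le n_0,\qquad\sum_\omega|v_\omega|\le n_0.
  \]
  Here $n_0$ is an integer with $H\log N\le n_0\ll H\log N$, and the
  coefficients $v_\omega$ depend on $k$ but not on the digits. Our
  probability space consists of the digits in $[\ell_N,\ell_{2N})$. We
  let $\F_k$ be generated by those before $p(k)$, or by all of them if
  $k\ge T_0$.

  Put $\eta=n_0^{-3}$, and let $\mathcal B$ be the set of sequences
  $b=(b_k)_{k<T_0}$ in which $b_k$ is an $\F_k$-measurable function with
  values in $[-\eta,\eta]$. Each $b\in\mathcal B$ defines a probability
  measure $\nu_b$: given the preceding digits, $\varepsilon_{p(k)}$ has
  mean $b_k$ and every other digit has mean $0$. Our main task is to
  prove the following statement, for a suitable
  $B=(H\log N)^{O((\log H)^2)}$.

  \smallskip\noindent
  \textbf{Claim.} \emph{For every $b\in\mathcal B$ there is a
    $b'\in\mathcal B$ such that
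    \[
      Y(b,b')=\max_{n\le T_0}
      \Big|\sum_{k<n}(\varepsilon_{p(k)}-b_k+b_k')u_k\Big|
    \]
    exceeds $B$ with $\nu_b$-probability at most $N^{-3}$.}
  \smallskip

  Until the Claim is proved we fix $b$, and expectations refer to
  $\nu_b$.

  \smallskip
  \emph{Classes of frequencies.} Call $s\in[0,T_0)$ \emph{critical} for
  $k$ if
  \[
    N^{-20}<|\omega-\omega'|\theta2^{-p(s)}<N^{20}
  \]
  for some $\omega,\omega'\in\Omega_k$. The number of such $s$ is
  $O(n_0^2\log N)$, which is less than $W=n_0^4$. For $k\ge2W$ we can
  therefore choose $\sigma(k)\in(k-2W,k-W]$ so that no
  $s\equiv\sigma(k)\pmod W$ is critical for $k$. Sort these $k$ into
  $2W$ groups according to the residue of $\sigma(k)$ modulo $2W$, and
  fix the group with residue $s_0\in[0,2W)$. We refer to $s_t=s_0+2Wt$,
  $t\ge0$, as the \emph{grid times}. Each $k$ in the group has
  $\sigma(k)=s_t$ for some $t=\tau(k)$, and then $s_t+W\le k<s_{t+1}$.

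  Fix such a $k$ and a grid time $s\le\sigma(k)$. As $s$ is not
  critical, the relation $|\omega-\omega'|\theta2^{-p(s)}\le N^{-20}$
  is an equivalence relation on $\Omega_k$. Its classes can only merge
  as $s$ increases. Every $\omega\in\Omega_k$ satisfies
  $|\omega|\theta\ge2^{p(k)-D-1}\ge2^{p(s)}$, so two members of a class
  have ratio within $N^{-20}$ of $1$. Hence the class of $\omega$
  contains at most one frequency $ha_n$ for each $n$, and it contains
  one only if $|\omega|/(2H)\le a_n\le2|\omega|$. It follows that
  \begin{equation}
    \label{eq:size}
    \text{every class has $O(\log H)$ elements.}
  \end{equation}
  For each set $\mathcal C$ which occurs as a class, choose
  $\omega_{\mathcal C}\in\mathcal C$, let $s(\mathcal C)$ be the first
  grid time at which $\mathcal C$ is a class, and put
  \[
    u_{\mathcal C}=\sum_{\omega\in\mathcal C}v_\omega
    e\big((\omega-\omega_{\mathcal C})X_{s(\mathcal C)}\big).
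  \]
  This vector is $\F_{s(\mathcal C)}$-measurable. We have
  $|X_k-X_{s(\mathcal C)}|\le\theta2^{-p(s(\mathcal C))}$. So for any
  union $\mathcal S$ of classes at time $s$,
  \begin{equation}
    \label{eq:classes}
    F_{\mathcal S}:=\sum_{\omega\in\mathcal S}v_\omega e(\omega X_k)
    =\sum_{\mathcal C\subseteq\mathcal S}
    e(\omega_{\mathcal C}X_k)u_{\mathcal C}+O(n_0N^{-20}),
  \end{equation}
  where the last sum is over the classes at time $s$.

  Different classes are almost orthogonal. More precisely, if
  $\omega,\omega'$ lie in different classes at time $s$ and
  $\beta=\omega-\omega'$, then
  \begin{equation}
    \label{eq:orthogonal}
    \big|\E\big(e(\beta X_k)\mid\F_s\big)\big|\le\frac1{2n_0}.
  \end{equation}
  To see this, let $p'$ be the largest integer with
  $p'\le p(k)-10\log_2N$ and $|\beta|\theta2^{-p'}\ge N^{10}$. Then
  $p'\ge p(s)$, so we may condition on all digits before $p'$. Put
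  $y=\beta\theta2^{-p(k)}$. By \eqref{eq:generic} we have
  $|\sin2\pi y|\ge\min(|y|,N^{-5})$. If the remaining digits were
  unbiased, the expectation of $e(\beta X_k)$ would have modulus
  \[
    \prod_{p'\le p<p(k)}|\cos(\pi\beta\theta2^{-p})|
    \le\frac1{2^{p(k)-p'}|\sin2\pi y|}\le N^{-5}.
  \]
  By the maximality of $p'$, either $p(k)-p'\le10\log_2N+1$ or
  $|\beta|\theta2^{-p'}<2N^{10}$. In both cases the digits beyond
  $p'+20\log_2N$ change $e(\beta X_k)$ by $O(N^{-10})$. The conditional
  law of the other $O(\log N)$ digits is within $O(\eta\log N)$ of the
  uniform law in total variation. Since $\eta\log N\le n_0^{-2}$, this
  proves \eqref{eq:orthogonal}.

  Now let $\delta=N^{-10}$, and define norms on $\R^{2H}$ by
  \[
    g_{\mathcal S}(\phi)=|\phi\cdot F_{\mathcal S}|+\delta|\phi|,\qquad
    q_{\mathcal S,s}(\phi)=\sum_{\mathcal C\subseteq\mathcal S}
    |\phi\cdot u_{\mathcal C}|+\delta|\phi|.
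  \]
  Multiply \eqref{eq:classes} by $e(-\omega_{\mathcal C}X_k)$ and take
  conditional expectations. By \eqref{eq:orthogonal},
  \[
    |\phi\cdot u_{\mathcal C}|
    \le\E\big(|\phi\cdot F_{\mathcal S}|\mid\F_s\big)
    +\frac1{2n_0}\sum_{\mathcal C'\subseteq\mathcal S}
    |\phi\cdot u_{\mathcal C'}|+N^{-19}|\phi|.
  \]
  Summing over the at most $n_0$ classes gives the second of the
  inequalities
  \begin{equation}
    \label{eq:twosided}
    g_{\mathcal S}\le2q_{\mathcal S,s},\qquad
    q_{\mathcal S,s}\le2n_0\,\E(g_{\mathcal S}\mid\F_s).
  \end{equation}
  The first is immediate from \eqref{eq:classes}.

  \smallskip
  \emph{Proof of the Claim.} We define a system on the filtration
  $(\F_{s_t})_t$, with $d=2H$ and $P=\lceil10\log_2N\rceil$, taking for
  $T$ the least power of $2$ exceeding $T_0$. The indices are the pairs
  $i=(k,\mathcal S)$, where $k$ is in our group and $\mathcal S$ is a
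  class in $\Omega_k$ at time $\sigma(k)$. Such an index has time
  $\tau(k)$ and norms $\rho_{i,t}=q_{\mathcal S,s_t}$, and each $\Psi_t$
  is the $\ell^1$ norm.

  By \eqref{eq:twosided}, condition \eqref{eq:system} holds with
  $\Lambda=4n_0$. The radius is at most $4Wn_0$. The norm $\rho_{i,t}$
  changes only when classes inside $\mathcal S$ merge, so by
  \eqref{eq:size} the depth is $O(\log H)$. Finally, writing
  $g_k=g_{\Omega_k}$, we see from \eqref{eq:twosided} that
  \begin{equation}
    \label{eq:bodies}
    \sum_{\tau(k)=t}g_k\le2h_{K_t},\qquad
    h_{K_t}\le2n_0^2\sum_{\tau(k)=t}\E(g_k\mid\F_{s_t}).
  \end{equation}

  Note that $g_k$ is the support function of the sum of the segment
  $[-u_k,u_k]$ and the ball of radius $\delta$. By the first inequality
  in \eqref{eq:bodies},
  \[
    w_t=\sum_{\tau(k)=t}(\varepsilon_{p(k)}-b_k)u_k
  \]
  is a noise of size at most $4$. Let $c$ be any control. By the second
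  inequality and (\ref{it:average}), there are $\F_k$-measurable
  scalars $\gamma_k(c)$ and vectors $z_k(c)$, both of absolute value at
  most $2n_0^2|c_t|_{K_t}$ where $t=\tau(k)$, such that
  \[
    y_t(c)=\sum_{\tau(k)=t}\big(\gamma_k(c)u_k+\delta z_k(c)\big)
  \]
  has conditional expectation $c_t$ on $\F_{s_t}$. Then $y(c)-c$ is a
  noise of size at most $5n_0^2[c]$.

  Apply Theorem \ref{thm:balance} with the parameter $\eta/(32n_0^2)$,
  and then Lemma \ref{lem:feedback}. Put $\gamma_k=\sum_n\gamma_k(c^n)$
  and $z_k=\sum_nz_k(c^n)$. Both $\max_k|\gamma_k|$ and $\max_k|z_k|$
  have $L^P$ norm at most $\eta/2$. The terms $\delta z_k$ therefore
  contribute at most $1$ to the $L^P$ norm of the largest partial sum.
  An incomplete stretch between two grid times contributes $O(Wn_0)$.
  Hence
  \[
    \Big\|\max_n\Big|\sum_{k<n}(\varepsilon_{p(k)}-b_k+\gamma_k)u_k
    \Big|\Big\|_P\le B_0=(H\log N)^{O((\log H)^2)},
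  \]
  where the sum is restricted to our group.

  Do this for all $2W$ groups, and put $\gamma_k=0$ for $k<2W$. By
  Markov's inequality there is an event of probability at most
  $4W2^{-P}\le N^{-3}$ outside which all $|\gamma_k|$ are at most $\eta$
  and all partial sums within the groups are at most $2B_0$. Let $b_k'$
  be the point of $[-\eta,\eta]$ nearest to $\gamma_k$. Outside the
  exceptional event we have $Y(b,b')\le4WB_0+4Wn_0$, which proves the
  Claim.

  \smallskip
  \emph{The measure.} For $b\in\mathcal B$ let $\Gamma(b)$ be the set
  of $b'\in\mathcal B$ with
  \[
    \int\max\big(Y(b,b')-B,\,0\big)\,d\nu_b\le\frac1N.
  \]
  The left hand side is continuous in $(b,b')$ and convex in $b'$. We
  always have $Y\le3T_0n_0\le N^2$, so $\Gamma(b)$ is non-empty by the
  Claim. Theorem \ref{thm:kakutani} provides a $b$ with
  $b\in\Gamma(b)$. In $Y(b,b)$ the biases cancel, and therefore
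  \begin{equation}
    \label{eq:fixed}
    \nu_b\Big(\max_n\Big|\sum_{k<n}\varepsilon_{p(k)}u_k\Big|>B+1\Big)
    \le\frac1N.
  \end{equation}

  Choose such a $b$ for every large power $N$ of $2$ and every choice
  of the digits before $\ell_N$, and let the finitely many initial
  digits be unbiased. This defines a probability measure $\nu$ on
  sequences of digits, and hence on $I$. By \eqref{eq:reduction},
  \eqref{eq:fixed} and the Borel--Cantelli lemma, $\nu$-almost every $x$
  satisfies the inequality of the theorem for all large $N$.

  The biases tend to $0$ as $N\to\infty$. So each choice of the first
  $p$ digits, which corresponds to an interval of length $2^{1-p}\theta$,
  has measure at most $2^{-p+o(p)}$. The mass distribution principle
  (see \cite{Fa}) now shows that every set of full $\nu$-measure has
  Hausdorff dimension $1$.
\end{proof}

It remains to deduce the results of the introduction.

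\begin{proof}[Proof of Theorem \ref{thm:main}]
  A lacunary sequence satisfies $a_{n+M}\ge2a_n$ for some $M=M(q)$. We
  apply Theorem \ref{thm:key} with
  \[
    f_n(y)=(\cos2\pi hy,\ \sin2\pi hy)_{1\le h\le H_N},
  \]
  and we write $E_h(N)=\sum_{n\le N}e(ha_nx)$. Taking $H_N=\max(H,2)$
  and summing over $O(\log N)$ dyadic ranges gives \eqref{eq:weyl}.

  Next take $H_N=\lceil(\log N)^2\rceil$. For a given $h$, the dyadic
  ranges with $H_N<h$ contain $O(\exp\sqrt h)$ terms in total, and we
  estimate these trivially. Thus, for $x$ in the set provided by Theorem
  \ref{thm:key},
  \[
    |E_h(N)|\ll\exp(\sqrt h)+\exp\big(C(\log\log N)^3\big)
  \]
  uniformly in $h\ge1$ and $N\ge3$. The Fourier coefficients of an
  analytic function decay exponentially, so \eqref{eq:analytic} follows
  on summing its Fourier series.

  For the last statement choose $a$ with $1/b<a<1/3$, and take
  $H_N=\lceil\exp((\log N)^a)\rceil$. In the same way we obtain
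  \[
    |E_h(N)|\ll\exp\big((\log h)^{1/a}\big)
    +\exp\big(C(\log N)^{3a}\big).
  \]
  The first term is summable against $\hat f(\pm h)$, and the second is
  $O(N^\epsilon)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:series}]
  After scaling we may assume that $|v_n|\le(\log n)^{-C}$ for large
  $n$. Take $H_N=\max(d,2)$, regard $\C^d$ as a subspace of $\R^{2H_N}$,
  and let $f_n(y)=(\log N)^Cv_ne(y)$ for $N<n\le2N$. On the set given by
  Theorem \ref{thm:key}, the partial sums of the series over
  $N<n\le2N$ are $O((\log N)^{C_1-C})$, where $C_1$ depends only on $M$
  and $d$. This is summable over the powers of $2$ when $C>C_1+1$.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

We expect that every lacunary sequence has a dilate whose discrepancy
is $N^{o(1)}$, and perhaps even bounded by a power of $\log N$. Our
argument does not give this. For the discrepancy one has to treat
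frequencies $h$ as large as a power of $N$, whereas Theorem
\ref{thm:key} is useful only when $\log H$ is at most a small multiple
of $(\log N)^{1/3}$. The loss occurs in Theorem \ref{thm:balance},
where each of the $O(\log H)$ steps of the induction costs a power of
the dimension.

For the same reason the exponent in \eqref{eq:weyl} grows with $H$. We
know of no obstruction to the Weyl sums being bounded. It would be
interesting to decide whether this is always possible, and whether the
hypothesis on $v_n$ in Corollary \ref{cor:series} can be weakened to
$v_n\to0$.

\end{document}
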